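\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The spectrum of non-self-adjoint quasi-periodic operators]{The spectrum of non-self-adjoint quasi-periodic operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, You and Zhou determined the spectrum of a class of non-self-adjoint quasi-periodic operators on $\ell^2(\Z^d)$ that includes Sarnak's model. We give a short, self-contained proof of their theorem, in which the symbol need only be continuous. The spectrum is the union of two sets. One comes from the spectral radius formula. The other, which was the difficult one, is reduced to the first by an explicit small perturbation of the symbol.
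\end{abstract}

\maketitle

\section{Introduction}

Non-self-adjoint quasi-periodic operators are used in physics to model non-Hermitian quasicrystals \cite{Longhi}. In mathematics they appear when the phase of a Schr\"odinger operator is made complex, as in Avila's global theory \cite{Avila}. Their spectra are known exactly in few cases.

One such case goes back to Sarnak \cite{Sarnak}, who added a complex exponential potential to the lattice Laplacian. Wang, You and Zhou \cite{WYZ} replaced the Laplacian by a long-range hopping term:
\begin{equation}\label{op}
(H^V_\alpha(\lambda,\omega)u)(n)=\sum_{k\in\Z^d}v_k\,u(n-k)+\lambda e^{2\pi i(\omega+\langle n,\alpha\rangle)}u(n),\qquad u\in\ell^2(\Z^d).
\end{equation}
Here $\lambda\in\C$, $\omega\in\T=\R/\Z$, and $v_k=\int_{\T^d}V(\theta)e^{-2\pi i\langle k,\theta\rangle}\dd\theta$ for a symbol $V\in C(\T^d,\C)$. Throughout, $\alpha\in\T^d$ is rationally independent: $\langle k,\alpha\rangle\notin\Z$ for all $k\in\Z^d\setminus\{0\}$.

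Write $R(V)=V(\T^d)$ and
\[
G_d(z)=\int_{\T^d}\log|z-V(\theta)|\dd\theta\in[-\infty,\infty).
\]
Put $S_0=R(V)$. For $\lambda\neq0$, put $S_\lambda=P_\lambda\cup C_\lambda$, where
\[
P_\lambda=\{z\in\C: G_d(z)=\log|\lambda|\},\qquad C_\lambda=\{z\in R(V): G_d(z)>\log|\lambda|\}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{WYZ}}]\label{known}
If $V$ is H\"older continuous and $\log|z-V|\in L^1(\T^d)$ for every $z\in\C$, then $\sigma(H^V_\alpha(\lambda,\omega))=S_\lambda$ for all $\lambda\in\C$ and $\omega\in\T$.
\end{theorem}

\begin{remark}
Sarnak's model is the case $V(\theta)=2\sum_j\cos2\pi\theta_j$. Sarnak treated Diophantine frequencies, and Boca \cite{Boca} removed the arithmetic condition. Other proofs for this model with $d=1$ are in \cite{BF,XYZ}.
\end{remark}

\subsection{Main results}

Our purpose is to prove Theorem \ref{known} simply. The proof uses neither of the two extra hypotheses on $V$.

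\begin{theorem}\label{main}
Let $\alpha\in\T^d$ be rationally independent and let $V\in C(\T^d,\C)$. Then
\[
\sigma(H^V_\alpha(\lambda,\omega))=S_\lambda\qquad\text{for all }\lambda\in\C,\ \omega\in\T.
\]
\end{theorem}

The same argument applies to the dual operator, and so gives \cite[Theorem 1.4]{WYZ} as well; see Remark \ref{dual}.

\begin{remark}\label{classical}
After a Fourier transform, Theorem \ref{main} can also be deduced from a classical result of Parrott \cite{Parrott} and MacDonald \cite{MacDonald}, which we know through its statement in \cite[Theorem 2.3]{GM}. It says that the spectrum of a uniquely ergodic weighted translation with continuous weight is a disc if the weight has a zero, and a circle otherwise. For irrational rotations of the circle, see also Zhu, Fang and Shi \cite[Theorem 3.3]{ZFS}. Thus our contribution is the proof, not the weaker hypotheses. We do not use the classical result; Section \ref{proof} in effect reproves it for torus translations.
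\end{remark}

\subsection{Methods of the proof}

The hard inclusion is $C_\lambda\subset\sigma(H^V_\alpha(\lambda,\omega))$. In \cite{WYZ} it is proved on the dual side, first for Liouville frequencies by a Gordon-type periodic approximation, and then for all frequencies by a continuity theorem for the spectrum.

On the shorter route of Remark \ref{classical}, the same difficulty returns as the need to rule out annular gaps in the spectrum of a weighted translation. Zhu, Fang and Shi do this by proving that the spectrum is connected \cite[Lemmas 3.1 and 3.2]{ZFS}. They take a Riesz idempotent, approximate it by polynomials, and show that it is trivial using the trace and a conditional expectation of the hyperfinite $\mathrm{II}_1$ factor. A recent version for measurable weights goes through a description of the relative commutant \cite[Corollary 6.16]{FJMS}.

We need neither a change of frequency nor a connectedness argument. Suppose that $z\in C_\lambda$. Near a zero of $z-V$ we can multiply this function by a very small factor while hardly changing it in the uniform norm. This lowers the mean of $\log|z-V|$ by any amount we choose. Hence \emph{$z$ belongs to the set $P_\lambda$ of an arbitrarily small perturbation of $V$.} Since the non-invertible operators form a closed set, the inclusion for $C_\lambda$ follows from the easy one for $P_\lambda$.

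The remaining ingredients are known, and we include their short proofs. The factorization \eqref{factor} is the device used for $u+\lambda v$ in \cite{ZFS}. Lemma \ref{radius} and the treatment of non-vanishing weights follow \cite[Sections 2 and 3]{ZFS} and Deninger \cite[Section 3]{Den}. That a small perturbation can lower a growth rate by a large amount is familiar from Kakutani's example of a discontinuity of the spectral radius (see \cite{Halmos}) and from the Ma\~n\'e--Bochi theorem \cite{Bochi}. We have not seen it used to compute this spectrum.

\section{Preliminaries}

We use three textbook facts about bounded operators on a Hilbert space. The spectrum is non-empty and compact. The spectral radius is $r(A)=\lim_n\|A^n\|^{1/n}$. A norm limit of non-invertible operators is non-invertible.

\subsection{Equidistribution}

\begin{lemma}[Weyl]\label{weyl}
If $f\in C(\T^d,\C)$, then $\frac1n\sum_{j=0}^{n-1}f(\theta-j\alpha)\to\int_{\T^d}f$ uniformly in $\theta$.
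\end{lemma}

\begin{proof}
This is clear for constants. For $f(\theta)=e^{2\pi i\langle k,\theta\rangle}$ with $k\ne0$, the average has modulus at most $2/(n|1-e^{2\pi i\langle k,\alpha\rangle}|)$. The general case follows by uniform approximation with trigonometric polynomials.
\end{proof}

\subsection{Weighted translations}

For $a\in C(\T^d,\C)$, let $M_a$ be multiplication by $a$ on $L^2(\T^d)$. Let $U$ be the unitary operator $(Uf)(\theta)=f(\theta+\alpha)$. Define
\[
W_a=M_aU^{-1},\qquad L(a)=\int_{\T^d}\log|a(\theta)|\dd\theta\in[-\infty,\infty).
\]
Directly from the definition,
\begin{equation}\label{basic}
\|W_a-W_b\|=\|a-b\|_\infty,\qquad\text{and}\qquad (W_a^{-1})^*=W_{1/\bar a}\ \text{ if $a$ has no zero.}
\end{equation}

\begin{lemma}\label{radius}
For every $a\in C(\T^d,\C)$ we have $r(W_a)=e^{L(a)}$, and $\sigma(W_a)$ contains the whole circle $\{\mu\in\C:|\mu|=e^{L(a)}\}$.
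\end{lemma}

\begin{proof}
The operator $W_a^n$ is $U^{-n}$ followed by multiplication by $\prod_{j=0}^{n-1}a(\theta-j\alpha)$. Therefore
\begin{equation}\label{norm}
\frac1n\log\|W_a^n\|=\max_{\theta\in\T^d}\frac1n\sum_{j=0}^{n-1}\log|a(\theta-j\alpha)|.
\end{equation}
The maximum is at least the mean over $\theta$, which is $L(a)$. It can only increase if $|a|$ is replaced by $|a|+\delta$ with $\delta>0$. Letting $n\to\infty$ and applying Lemma \ref{weyl} to $\log(|a|+\delta)$, we get
\[
L(a)\le\log r(W_a)\le\int_{\T^d}\log(|a(\theta)|+\delta)\dd\theta .
\]
As $\delta\downarrow0$, the right side tends to $L(a)$ by monotone convergence. So $r(W_a)=e^{L(a)}$.

If $E$ is multiplication by $e^{2\pi i\theta_1}$, then $EW_aE^{-1}=e^{2\pi i\alpha_1}W_a$. The closed set $\sigma(W_a)$ is thus invariant under an irrational rotation, and hence under all rotations. It contains a point of modulus $r(W_a)$, so it contains the circle.
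\end{proof}

\subsection{The Fourier transform}

Let $\mathcal F:\ell^2(\Z^d)\to L^2(\T^d)$ be the unitary map $(\mathcal Fu)(\theta)=\sum_nu(n)e^{2\pi i\langle n,\theta\rangle}$. The sum in \eqref{op} converges absolutely because $(v_k)\in\ell^2(\Z^d)$. By Parseval's identity it is the $n$th Fourier coefficient of $V\cdot\mathcal Fu$. Also, $\mathcal F$ turns multiplication by $e^{2\pi i\langle n,\alpha\rangle}$ into $U$. Writing $H=H^V_\alpha(\lambda,\omega)$ and $\mu=\lambda e^{2\pi i\omega}$, we obtain
\begin{equation}\label{factor}
\mathcal F(z-H)\mathcal F^{-1}=M_{z-V}-\mu U=(W_{z-V}-\mu)\,U .
\end{equation}
Since $U$ is invertible,
\begin{equation}\label{equiv}
z\in\sigma(H)\quad\Longleftrightarrow\quad\mu\in\sigma(W_{z-V}).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

If $\lambda=0$, then $H$ is unitarily equivalent to $M_V$, whose spectrum is $R(V)=S_0$. Assume from now on that $\lambda\ne0$. For a given $z\in\C$ we write $a=z-V$. Then $L(a)=G_d(z)$, and $a$ has a zero exactly when $z\in R(V)$. Recall that $|\mu|=|\lambda|$. By \eqref{equiv}, the theorem amounts to two propositions.

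\begin{proposition}\label{upper}
If $z\notin S_\lambda$, then $\mu\notin\sigma(W_a)$.
\end{proposition}

\begin{proof}
Either $L(a)<\log|\mu|$, or else $L(a)>\log|\mu|$ and $a$ has no zero. In the first case, $|\mu|>r(W_a)$ by Lemma \ref{radius}. In the second, $W_a$ is invertible, and \eqref{basic} and Lemma \ref{radius} give
\[
r(W_a^{-1})=r(W_{1/\bar a})=e^{-L(a)}<|\mu|^{-1}.
\]
Thus $\mu^{-1}\notin\sigma(W_a^{-1})$, that is, $\mu\notin\sigma(W_a)$.
\end{proof}

\begin{proposition}\label{lower}
If $z\in S_\lambda$, then $\mu\in\sigma(W_a)$.
\end{proposition}

\begin{proof}
\textbf{Case 1: $z\in P_\lambda$.} Here $|\mu|=e^{L(a)}$, and Lemma \ref{radius} applies.

\smallskip
\textbf{Case 2: $z\in C_\lambda$.} Here $a$ has a zero and $\log|\mu|<L(a)<\infty$. Fix $\varepsilon>0$ and let $\varphi=\max\{\varepsilon-|a|,0\}$. This function is continuous, non-negative, and positive at a zero of $a$, so $\int\varphi>0$. Define
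\[
b=a\,e^{-t\varphi},\qquad\text{where}\quad t=\frac{L(a)-\log|\mu|}{\int\varphi}>0 .
\]
Then $b$ is continuous and $L(b)=L(a)-t\int\varphi=\log|\mu|$. By Lemma \ref{radius}, $W_b-\mu$ is not invertible.

Where $|a|\ge\varepsilon$ we have $b=a$, and elsewhere $|a-b|\le|a|<\varepsilon$. Hence $\|W_a-W_b\|\le\varepsilon$ by \eqref{basic}. As $\varepsilon$ is arbitrary, $W_a-\mu$ is a norm limit of non-invertible operators, and so is not invertible.
\end{proof}

This proves Theorem \ref{main}, and with it Theorem \ref{known}. \qed

\begin{remark}\label{dual}
Fix any $\theta\in\T^d$ and consider the dual operator
\[
(\widehat Hu)(n)=\lambda u(n-1)+V(\theta+n\alpha)u(n),\qquad u\in\ell^2(\Z).
\]
Its spectrum is also $S_\lambda$, for every continuous $V$. Note that the orbit $\{\theta+n\alpha\}$ is dense, by Lemma \ref{weyl}. This settles the case $\lambda=0$. For $\lambda\neq0$, set
\[
(\widehat W_au)(n)=a(\theta+n\alpha)u(n+1),\qquad (Tu)(n)=u(n-1),
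\]
so that $z-\widehat H=(\widehat W_{z-V}-\lambda)T$. By density of the orbit, \eqref{basic} and \eqref{norm} hold for $\widehat W_a$. For $|\zeta|=1$, conjugation by the diagonal unitary $(\zeta^{-n})_{n\in\Z}$ takes $\widehat W_a$ to $\zeta\widehat W_a$. Hence Lemma \ref{radius} holds for $\widehat W_a$. Propositions \ref{upper} and \ref{lower} use only \eqref{basic} and Lemma \ref{radius}, so they apply unchanged with $\mu=\lambda$.
\end{remark}

\end{document}
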